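\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Logarithmic law for the dc current in the stochastic layer
of a weakly driven Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dc current in the stochastic layer of an ac-driven particle in a
periodic potential has been traced to an imbalance of ballistic flights
(Phys. Rev. E {\bf 64}, 056236 (2001)), whose statistics had to be taken
from simulations. Here the current and the flight distributions are
derived rigorously from the equation of motion, for a weak and slow
biharmonic drive. The mean velocity is an explicit log-periodic function
of the amplitude $\epsilon$, divided by $\ln(1/\epsilon)$. It changes
sign infinitely often as $\epsilon\to0$ at fixed small frequency.
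Ergodicity of the layer is not assumed. For generic parameters we prove
that all but a vanishing fraction of its trajectories have this velocity
over infinite times.
\end{abstract}

\maketitle

A force with zero mean can carry a particle through a periodic potential
in a preferred direction \cite{reviews}. This needs neither noise nor
friction. Once certain space-time symmetries are broken, a dc current
appears in the stochastic layer of the Hamiltonian system \cite{fyz}.
Symmetry arguments give neither its size nor its sign. Denisov and Flach
\cite{df} attributed it to unequal statistics of flights to the left and
to the right, and expressed it through flight probabilities and mean
flight times. They measured these numerically. The sum rule of Schanz
{\it et al.} \cite{sumrule} expresses the current through the boundaries
of the layer, which in general are also found numerically.

Closed formulas were obtained by Leoncini, Neishtadt and Vasiliev
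\cite{lnv} for adiabatic driving with an amplitude at least of the order
of the frequency. The layer is then wide. They assume that the adiabatic
invariant spreads uniformly over it, and Refs.~\cite{df,sumrule}
likewise assume ergodicity. Much is known about the width of the thin
layer created by a weak drive \cite{sepmap,treschev,soskin}. We are not
aware of a formula for its current, or of a proof that most of its
trajectories drift in a common direction. We supply both for slow
driving.

Consider the model of Ref.~\cite{df}, with the amplitude $0<\epsilon<1$
and the frequency $\omega$ made explicit:
\begin{equation}\label{eq}
\begin{gathered}
\ddot x=-\sin x+\epsilon f(\omega t),\\
f(\theta)=E_1\cos\theta+E_2\cos(2\theta+\phi),\qquad E_1,E_2>0 .
\end{gathered}
\end{equation}
The flow preserves volume in the space $(x,\dot x,\theta)$, where $x$
and $\theta=\omega t$ are taken mod $2\pi$. The energy
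$h=\dot x^2/2-\cos x-1$ vanishes on the undriven separatrix. We define
the {\it layer} $\cL$ as the union of all trajectories that reach $h=0$
\cite{n_layer}. When $\cL$ is bounded, the velocity
$v=\lim_{t\to\infty}x(t)/t$ exists for almost all of them. The current
$J$ is the average of $v$ over $\cL$.

Put $L=\ln[16/(\pi\epsilon)]$. This will be the time of one passage
along the separatrix, during which the drive advances by $\omega L$. Fix
$\Lambda\in(0,2\pi)$ with $\Lambda/2\pi$ irrational. By {\it the limit}
we mean any sequence of pairs $(\omega,\epsilon)$ with
\begin{equation}\label{lim}
\omega\to0,\qquad \omega L\bmod 2\pi\to\Lambda .
\end{equation}
The product $\omega L$ may grow arbitrarily fast. It stays away from
zero, so $\epsilon$ is smaller than any power of $\omega$. Define
\begin{align}
G(\theta)&=\frac{E_1\sin\theta}{2\sin(\Lambda/2)}
+\frac{E_2\sin(2\theta+\phi)}{2\sin\Lambda},\label{G}\\
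K(\theta)&=\frac{E_1\cos\theta}{2\cos(\Lambda/2)}
+\frac{E_2\cos(2\theta+\phi)}{2\cos\Lambda},\label{K}
\end{align}
and set $A_+=-\min G$, $A_-=\max G$, $B=\max|K|$. We prove three
statements.

(A) {\it For every $\phi$ and every such $\Lambda$, in the limit the
layer is bounded and}
\begin{equation}\label{J}
J=\frac{2\pi}{L}\,[C(\Lambda)+o(1)],\qquad
C=\frac{A_+-A_-}{A_++A_-+2B}.
\end{equation}
{\it Moreover $\sgn C=\sgn(\sin\phi\,\sin\Lambda)$.}

A {\it flight} is a maximal run of consecutive barrier crossings. We
count flights by their rate of occurrence in the uniformly filled layer.
With $\langle\cdot\rangle$ the average over $\theta$, let
$\mu_n^\pm=\langle\min_{0\le j<n}[\pm G(\theta+j\Lambda)]\rangle$.

(B) {\it Under the same conditions, right ($+$) and left ($-$) flights
become equally frequent. The number $n_\pm$ of barriers crossed in a
flight satisfies}
\begin{equation}\label{flights}
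{\rm Prob}(n_\pm\ge n)\to
\frac{2(\mu_n^\pm-\mu_{n+1}^\pm)}{\langle|f|\rangle},\quad
\overline{n_\pm}\to\frac{2A_\pm}{\langle|f|\rangle}.
\end{equation}

These are statements about the ensemble. The last one concerns single
trajectories. Recall that a set is {\it residual} if it contains a
countable intersection of open dense sets.

(C) {\it For all $E_1,E_2$ and almost every $\phi$ there is a residual
set of $\Lambda$ for which, in the limit,}
\begin{equation}\label{single}
\frac1{{\rm Vol}\,\cL}\int_{\cL}
\Big|\frac{Lv}{2\pi}-C\Big|\,d{\rm Vol}\to0 .
\end{equation}
{\it For $\phi=\pm\pi/2$ the same holds on a residual subset of the
range $E_1|\cos\Lambda|>2E_2$.}

The derivation reduces the motion to a piecewise translation, confines
the layer between invariant tori, and then studies the ergodic
properties of the reduced map.

We start with a single passage. On the section $\Sigma=\{x=0\}$ use the
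coordinates $\theta$, $\sigma=\sgn\dot x$ and $y$, where
\begin{equation}\label{y}
h=2\pi\epsilon\,[\,y+\sigma f(\theta)/2\,].
\end{equation}
The flux of volume through $\Sigma$ is $2\pi\epsilon\,d\theta\,dy$, so
the return map $P$ preserves the area $d\theta\,dy$. Let $\tau$ be the
return time and $\Delta x$ the displacement. Define the map $T$ by
\begin{equation}\label{T}
\theta'=\theta+\Lambda,\quad y'=y+\sigma f(\theta),\quad
\sigma'=\sigma\sgn y' .
\end{equation}
It is the low-frequency form of the separatrix map \cite{sepmap}. We
claim that, uniformly on compact sets where $y'\ne0$,
\begin{equation}\label{step}
P\to T,\quad \tau=L+O(1),\quad \Delta x=2\pi\sigma\ind[y'>0],
\end{equation}
and that $h=2\pi\epsilon[y'+o(1)]$ during all but a fraction $o(1)$ of
the passage.

Take $\sigma=+1$. The other case follows from $x\to-x$, $f\to-f$. We
have $dh=\epsilon f\,dx$ and $\dot x^2=2h+4\cos^2(x/2)$. The particle
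reaches $x=\pi-\omega$ in a time $O(|\ln\omega|)=o(L)$, during which
$\theta$ changes by $o(1)$. At that point $h=2\pi\epsilon[y'+o(1)]$, and
this stays true over a further path of length $2\omega$.

If $y'>0$, then $h$ is positive and of order $\epsilon$ on that path.
The particle crosses the barrier, and $\int dx/\dot x=L+O(1)$. If
$y'<0$, it stops at a point $x_*$ with $\pi-x_*$ of order
$\sqrt\epsilon$. On $[\pi/2,x_*]$ the total force is
$-[1+O(\sqrt\epsilon)]\sin x$. Hence
$\dot x^2=2(\cos x-\cos x_*)[1+O(\sqrt\epsilon)]$ there, on the way out
and on the way back, and again $\tau=L+O(1)$. In both cases the descent
to $\Sigma$ adds $\pi\epsilon[\sigma'f(\theta')+o(1)]$ to $h$. This is
the offset in (\ref{y}), and the claim follows.

The map $T$ has a conserved quantity on each side of $y=0$. The
functions $g(\theta)=G(\theta-\Lambda/2)$ and
$k(\theta)=-K(\theta-\Lambda/2)$ have zero mean and solve
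\begin{equation}\label{gk}
g(\theta+\Lambda)-g(\theta)=f(\theta)=-k(\theta+\Lambda)-k(\theta).
\end{equation}
A step with $y'>0$ therefore conserves $y-\sigma g(\theta)$, and a step
with $y'<0$ conserves $y-\sigma k(\theta)$. Consider the domain
\begin{equation}\label{D}
D=\{\sigma k(\theta)-B<y<\sigma g(\theta)+A_\sigma\}.
\end{equation}
The shift by $\sigma f(\theta)$ takes its interval over
$(\theta,\sigma)$ to
$-\sigma k(\theta')-B<y'<\sigma g(\theta')+A_\sigma$. The lower end is
$\le0$ and the upper end is $\ge0$. The positive part keeps $\sigma$ and
the negative part reverses it, so $D$ is invariant. Its two parts with
$y>0$ have areas $2\pi A_\pm$. Its total area is
$|D|=2\pi(A_++A_-+2B)$.

Along every orbit in $D$ the sign of $y$ keeps changing
\cite{n_null}. If $y$ stayed positive, we would have
$y_t=I+\sigma g(\theta_t)$ with a constant $I<A_\sigma$. This becomes
negative when $\theta_t$ comes near the minimum of $\sigma g$. If $y$
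stayed negative, we would have $y_t=I+\sigma_tk(\theta_t)$ with $I>-B$
and alternating $\sigma_t$. This becomes positive, because the phases at
even times and at odd times are both dense.

Next we show that the true motion never strays far from $D$. Fix
$0<\delta<1$ and consider the annuli
\begin{align}
I&=y-\sigma g(\theta)\in[A_\sigma+\delta,A_\sigma+2\delta],\label{an1}\\
I&=y-\sigma k(\theta)\in[-B-2\delta,-B-\delta].\label{an2}
\end{align}
In this step $T$, $g$ and $k$ are taken with $\omega L$ in place of
$\Lambda$, and constants may depend on $\delta$. Along the $T$-orbits of
the annuli $|y|\ge\delta-o(1)$. We will find an invariant curve in each
annulus. This requires $P$ to first order in $\omega$, for complex
initial data.

Write $h=2\pi\epsilon Y$. On (\ref{an1}) put $Z=Y$ and
$\chi=\sigma x/2$. Then
\begin{equation}\label{run}
\dot\chi=W\equiv(\cos^2\chi+\pi\epsilon Z)^{1/2},\qquad
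\dot Y=\sigma f\dot\chi/\pi .
\end{equation}
On (\ref{an2}) put $Z=-Y$, $\kappa^2=1-\pi\epsilon Z$,
$\sin(x/2)=\sigma\kappa\sin\chi$ and $\dot x=2\sigma\kappa\cos\chi$.
Then
\begin{equation}\label{lib}
\begin{gathered}
\dot\chi=(\cos^2\chi+\pi\epsilon Z\sin^2\chi)^{1/2}
-\frac{\sigma\epsilon f\sin\chi}{2\kappa},\\
\dot Y=\sigma f\kappa\cos\chi/\pi .
\end{gathered}
\end{equation}
In both cases one passage corresponds to $0\le\chi\le\pi$, and we use
$\chi$ as the independent variable. Take initial data in a thin but
fixed complex neighborhood of the annulus. As long as $Z$ is bounded,
${\rm Re}\,Z>\delta/2$ and $|{\rm Im}\,\theta|<1$, the equations are
analytic and read
\begin{equation}\label{chi}
\frac{dt}{d\chi}=\frac{1+O(\sqrt\epsilon)}{W},\qquad
\frac{dY}{d\chi}=\frac{\sigma\gamma}{\pi}f(\theta+\omega t).
\end{equation}
In the first case $\gamma=1$. In the second $\gamma$ is bounded and
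$\int|\gamma-\sgn\cos\chi|\,d\chi=O(\sqrt\epsilon)$. In particular $Z$
is uniformly Lipschitz in $\chi$. We also have
\begin{equation}\label{dW}
\partial_Z W^{-1}=O\big(\epsilon\,(\cos^2\chi+\epsilon)^{-3/2}\big).
\end{equation}
For constant $Z$ the complete elliptic integral gives
$\int_0^\pi d\chi/W=L-\ln Z+o(1)$.

The bound (\ref{dW}) has integral $O(1)$, so setting $Z=1$ changes
$t(\chi)$ by $O(1)$. Thus ${\rm Im}\,t=O(1)$. Also $t=O(\ell)$ for
$\chi<\pi/2$ and $t=L+O(\ell)$ for $\chi>\pi/2$, where
$\ell=1-\ln|\cos\chi|$ is integrable. By (\ref{chi}), $Y(\chi)$ stays
within $O(\omega)$ of the broken line with values $(y+y')/2$, $y'$,
$(y'+y'')/2$ at $\chi=0,\pi/2,\pi$. Here primes denote iterates of $T$.
The assumed bounds on $Z$ and $\theta$ therefore persist up to
$\chi=\pi$, and $P$ changes $I$ by $O(\omega)$.

After multiplication by $|\chi-\pi/2|$, the bound (\ref{dW}) has
integral $O(\sqrt\epsilon)$. We may therefore freeze $Z$ at $\chi=\pi/2$
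when computing the return time. This gives $\tau=L-\ln(\pm y')+o(1)$,
with the upper sign on (\ref{an1}).

Use $P$ on the two annuli (\ref{an1}), and $P^2$ on the annulus
(\ref{an2}) with $\sigma=+1$. By Montel's theorem, along a subsequence
each of these maps has the form
\begin{equation}\label{twist}
\begin{aligned}
\theta&\mapsto\theta+\Omega+\omega\,[a(\theta,I)+o(1)],\\
I&\mapsto I+\omega\,[b(\theta,I)+o(1)],
\end{aligned}
\end{equation}
with analytic $a$ and $b$. On (\ref{an1}) we have $\Omega\to\Lambda$ and
$a=-\ln y'$. On (\ref{an2}) we have $\Omega\to2\Lambda$ and
$a=-\ln(y'y'')$. In each case $\partial a/\partial I$ has a strict sign.
Since $f$ has zero mean, the Poincar\'e--Cartan invariant shows that
$\oint h\,d\theta$ is conserved. Every loop around the annulus thus
meets its image.

We now average as in Ref.~\cite{ortega}. Given $\eta>0$, take Fourier
truncations $a_*,b_*$ within $\eta$ of $a,b$ on a fixed smaller complex
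neighborhood. Pass to the variables $\theta+\omega U$ and $I+\omega V$,
where $U(\theta+\Omega,I)-U(\theta,I)=\langle a\rangle-a_*$ and $V$ is
defined likewise from $b$. Only finitely many divisors $e^{im\Omega}-1$
occur. They have nonzero limits, so $U$ and $V$ stay bounded. For small
$\omega$ the brackets in (\ref{twist}) become
$\langle a\rangle+O(\eta)$ and $\langle b\rangle+O(\eta)$. The
intersection property gives $\langle b\rangle=O(\eta)$ for every $\eta$,
so $\langle b\rangle=0$.

With $\rho=\langle a\rangle(I)$ as radial variable and $\eta$ small,
Moser's small twist theorem \cite{moser} yields an invariant curve.
Every subsequence has a further subsequence to which this applies. Hence
the three curves exist for all late terms of the sequence (\ref{lim}).

The curves sweep out three invariant tori. Two of them enclose the
separatrix from above and below, and the third lies inside the well. All
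lie in a shell $|h|<2\pi\epsilon N$ with a large fixed $N$, and none
meets $h=0$. The layer is trapped between them. Its section
$S=\cL\cap\Sigma$ thus lies in the set $D^\delta$ obtained by widening
$D$ by $3\delta$ in $y$. Conversely, $y$ changes sign along the
$T$-orbit of almost every point of $D$. By (\ref{step}) the true energy
then changes sign too, so the point eventually belongs to $S$. As
$\delta$ is arbitrary, $\ind_S\to\ind_D$ almost everywhere.

The return time is unbounded, so the volume needs a separate estimate.
The shell has volume $2\pi\epsilon L\,[8\pi N+o(1)]$. The points of
$\Sigma$ with $|y'|<N$ that lie outside $D^\delta$ have area
$8\pi N-|D^\delta|$. Their passages are disjoint, avoid $\cL$, and spend
a time $L[1-o(1)]$ in the shell. Subtracting, we get
${\rm Vol}\,\cL\le2\pi\epsilon L\,[\,|D^\delta|+o(1)]$. On the other
hand ${\rm Vol}\,\cL\ge2\pi\epsilon\int_S\tau$. The lemmas of Fatou and
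Scheff\'e now give
\begin{equation}\label{vol}
\frac{{\rm Vol}\,\cL}{2\pi\epsilon L}\to|D|,\qquad
\int\Big|\frac\tau L\ind_S-\ind_D\Big|\,d\theta\,dy\to0 .
\end{equation}
Here and below, integrals over $\Sigma$ include the sum over $\sigma$.
Trajectories of $\cL$ that never meet $\Sigma$ have $v=0$, and by
(\ref{vol}) their relative volume is $o(1)$.

The current follows at once. We have
$\int_\cL v\,d{\rm Vol}=2\pi\epsilon\int_S\Delta x$. By (\ref{step}) and
the invariance of $D$, $\int_S\Delta x\to4\pi^2(A_+-A_-)$. Division by
the volume gives (\ref{J}).

To find the sign, write $G=a_1\sin\theta+a_2\sin(2\theta+\phi)$, where
$a_1>0$. For $0\le\alpha\le\pi$ let
\[
M(\alpha)=\max_\psi\,[\,a_1\cos\psi+|a_2|\cos(2\psi-\alpha)].
\]
The maximum is attained between the two nearest peaks, that is, for
$0\le\psi\le\alpha/2$. Scaling $\psi$ and $\alpha>0$ down by a common
factor increases the bracket, so $M$ is strictly decreasing. Centering
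$G$ at $\theta=\pm\pi/2$ gives $A_-=M(\alpha)$ and $A_+=M(\pi-\alpha)$,
with $\cos\alpha=-\sgn(a_2)\sin\phi$. Hence $A_+-A_-$ has the sign of
$a_2\sin\phi$. This proves (A).

For the flights, put $g_j=g(\theta+j\Lambda)$. A point starts a flight
of $T$ over at least $n$ barriers when $y<0$ and $y+\sigma(g_j-g_0)>0$
for $1\le j\le n$. Such points lie in $D$ and fill an interval of length
\[
\min_{1\le j\le n}\sigma g_j-\min_{0\le j\le n}\sigma g_j .
\]
Their area is $2\pi(\mu_n^\sigma-\mu_{n+1}^\sigma)$. For $n=1$ it equals
$\pi\langle|f|\rangle$ in both directions. The areas sum over $n$ to
$2\pi A_\sigma$, which is the limiting area of all crossings in the
direction $\sigma$. By (\ref{step}) and $\ind_S\to\ind_D$, the
corresponding areas for $P$ and their sum converge to these values. This
proves (B).

Let us turn to single trajectories. Equation (\ref{step}) controls only
finitely many passages, but this is enough to bound an infinite-time
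average. Put
\[
w=\frac{\Delta x}{2\pi}-C\frac\tau L,\qquad w_0=\sigma\ind[y'>0]-C,
\]
and let a hat denote the infinite-time average under $P$. Since
$v=\widehat{\Delta x}/\hat\tau$ is invariant, for every $n$
\[
\int_S\frac\tau L\Big|\frac{Lv}{2\pi}-C\Big|=\int_S|\hat w|
\le\int_S\Big|\frac1n\sum_{t<n}w\circ P^t\Big| .
\]
The inequality holds because time averaging contracts the $L^1$ norm.
The terms on the right are uniformly integrable, by (\ref{vol}) and area
preservation. So the right side converges to
\begin{equation}\label{Q}
Q_n(\Lambda)=\int_D\Big|\frac1n\sum_{t<n}w_0\circ T^t\Big| .
\end{equation}
Thus (\ref{single}) holds whenever $\inf_nQ_n(\Lambda)=0$.

This is a question about $T$ alone, and it rests on one identity. From
(\ref{T}),
$\sigma_{t+1}-\sigma_{t-1}=\sigma_t(\sgn y_{t+1}-\sgn y_t)$. This equals
$2\sgn f(\theta_t)$ when $y$ changes sign, and zero otherwise. For any
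function $u$ write
$\tilde u(\theta)=u(\theta-\Lambda)-u(\theta+\Lambda)$. Then
\begin{multline}\label{shear}
\sigma_t\tilde u(\theta_t)=
2u(\theta_t)\sgn f(\theta_t)\,\ind[y_ty_{t+1}<0]\\
+\Phi_t-\Phi_{t+1},
\end{multline}
where $\Phi_t=\sigma_tu(\theta_{t-1})+\sigma_{t-1}u(\theta_t)$ is a
function of the state at step $t$. For $u=f$, {\it every separatrix
crossing contributes with the same sign}, whatever its direction.

We apply this first to rational angles $\Lambda=2\pi p/q$, where $q>16$
is prime and $0<p<q$. An orbit visits only the $q$ phases
$\theta_j=\theta_0+j\Lambda$. Write $f_j=f(\theta_j)$. Let $X$ be the
union of the $2q$ open intervals (\ref{D}) over these phases, with the
extrema in $A_\pm$ and $B$ taken over the $\theta_j$ only. As before,
$X$ is invariant and $y$ keeps changing sign on every orbit in it. Here
we use that $q$ is odd, so that a trapped orbit visits each phase with
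both signs of $\sigma$.

Call $(\theta_0,\phi)$ {\it generic} if an integer combination
$\sum_jc_jf_j$ is rational only when all $c_j$ are equal. In that case
the combination vanishes identically. If the $c_j$ are not all equal,
then $\sum_jc_je^{ij\Lambda}\ne0$, because $1+z+\dots+z^{q-1}$ is
irreducible. The combination is then a nonconstant trigonometric
polynomial in $\theta_0$. So for each $\phi$ all but countably many
$\theta_0$ are generic.

For generic parameters $X$ contains no periodic orbit. Over a period
$\sum_t\sigma_tf(\theta_t)=0$, so all $f_j$ enter this sum with the same
coefficient. Then $\sum_t\sigma_t\tilde f(\theta_t)=0$ as well. By
(\ref{shear}) the orbit has no sign change, and it lies outside $X$.

Nor does $X$ meet an orbit segment that leads from $y_0=0$ to a first
return $y_n=0$. Again all $f_j$ enter with the same coefficient. Each
coefficient has the parity of the number of visits to $\theta_j$, which
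forces $q$ to divide $n$. Shift $y_0$ by a small amount of sign
$\sigma_0\sigma_{n-1}$. Then $y_n=y_0$ and $\sigma_n=\sigma_0$, so the
shifted orbit is periodic and lies outside $X$. Since $X$ is open, the
original segment lies outside it too.

Take an interval $\Gamma$ whose closure lies in one interval of $X$ and
whose endpoints $r_1,r_2$ are nonzero rationals. The return map of $T$
to $\Gamma$ is an interval exchange. It cuts $\Gamma$ at the finitely
many points whose orbits reach $y=0$ or an endpoint before returning to
the interior, and it translates the pieces. A {\it connection} is an
orbit from a cut of the inverse map to a cut of the map. It would give a
segment through $\Gamma$ that joins two of the levels $0,r_1,r_2$.
Different levels are excluded by genericity, and equal levels by the last
two paragraphs. So there is no connection, and in particular the
permutation is irreducible.

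All cuts and their images are of the form $0$, $r_1$ or $r_2$ plus an
integer combination of the $f_j$. At a generic point two such numbers
either differ or agree identically. Under small changes of
$(\theta_0,\phi)$ the permutation and the itineraries therefore stay
fixed, and the lengths vary analytically.

We can now use a theorem of Minsky and Weiss \cite{mw}. {\it Let $R_s$
be interval exchanges with a fixed irreducible permutation and with
lengths that are $C^2$ in a parameter $s$. Suppose that for almost every
$s$ the map $R_s$ has no connection, and that
$\int\partial_s(R_sy-y)\,d\nu>0$ for each of its invariant probability
measures $\nu$. Then $R_s$ is uniquely ergodic for almost every $s$.}

Move the phases of the two harmonics along the line
\begin{equation}\label{line}
\frac{d\theta_0}{ds}=-2\sin\Lambda,\qquad
\frac{d(2\theta_0+\phi)}{ds}=-2\sin2\Lambda .
\end{equation}
This choice gives $\partial_sf_j=f_{j-1}-f_{j+1}=\tilde f(\theta_j)$.
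The translation $R_sy-y$ is the sum of $\sigma_tf(\theta_t)$ over one
return. Differentiate it, insert (\ref{shear}) and integrate. The $\Phi$
terms cancel by invariance of $\nu$, leaving
\begin{equation}\label{pos}
2\int\sum_t|f(\theta_t)|\,\ind[y_ty_{t+1}<0]\,d\nu>0 .
\end{equation}
The inequality is strict because every orbit in $X$ has sign changes
\cite{n_null}.

On almost every line (\ref{line}) almost every point is generic. Cover
these points by countably many intervals with a fixed permutation, and
apply the theorem to each. By Fubini's theorem, for almost every $\phi$
and then almost every $\theta_0$, the return maps to all of the
countably many intervals $\Gamma$ are ergodic. One null set of $\phi$
serves for all $p$ and $q$.

For $\phi=\pm\pi/2$ we keep $\phi$ fixed and vary only $\theta_0$. Here
$f=\cos\theta\,(E_1\mp2E_2\sin\theta)$, and $-f'=\tilde u$ with
\[
u=\frac{\cos\theta}{2\sin\Lambda}
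\Big(E_1\mp\frac{2E_2\sin\theta}{\cos\Lambda}\Big).
\]
If $E_1|\cos\Lambda|>2E_2$, the ratio $u/f$ has a strict constant sign.
Then (\ref{shear}) again gives positivity, after reversing $s$ if
necessary. The same conclusion follows for almost every $\theta_0$.

In either case an invariant function is almost everywhere constant on
each of the $2q$ intervals of $X$. The functions $g$ and $k$ take any
value at most four times. So over all but at most $16$ phases both
intervals contain $y=0$. Let $\theta_{j+1}$ be such a phase. Each
interval over $\theta_j$ is mapped partly into each interval over
$\theta_{j+1}$, so the two constants over $\theta_j$ agree. Their common
value propagates to all phases. Thus $T$ is ergodic on $X$.

The values of $g$, and those of $k$, sum to zero over the $q$ phases.
The mean of $\sigma\ind[y'>0]$ on $X$ is therefore the fraction $C$ of
(\ref{J}) with extrema taken over the $\theta_j$. These extrema are
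within $O(1/q)$ of $A_\pm$ and $B$. For the same reason the sets $X$
fill $D$ up to an area $O(1/q)$. The ergodic theorem gives
\begin{equation}\label{rat}
\lim_{n\to\infty}Q_n(2\pi p/q)=O(1/q),
\end{equation}
uniformly for angles bounded away from the multiples of $\pi/2$.

We pass to irrational angles by the category argument known from
polygonal billiards \cite{kms}. Away from those multiples each $Q_n$ is
continuous in $\Lambda$, by dominated convergence. For every $m$ the set
$\{\Lambda:\inf_nQ_n<1/m\}$ is thus open, and by (\ref{rat}) it is dense
in the range considered. The intersection of these sets stays residual
when the rational angles are removed. This proves (C).

What happens at a fixed frequency? Statement (A) holds along every
sequence (\ref{lim}). Given $\eta>0$, each irrational angle therefore
has a neighborhood and a threshold $\omega_0$ such that
\begin{equation}\label{fixed}
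|LJ/2\pi-C(\omega L)|<\eta
\end{equation}
whenever $\omega<\omega_0$ and $\omega L\bmod2\pi$ lies in that
neighborhood. Finitely many neighborhoods cover all but a fraction
$\eta$ of the circle. At any fixed small enough $\omega$, the estimate
(\ref{fixed}) thus holds for a set of values of $\ln\epsilon$ of density
at least $1-\eta$.

As $\epsilon\to0$ the angle $\omega L$ runs around the circle
indefinitely. For $\sin\phi\ne0$ the current then {\it reverses
infinitely often}, and reaches the order $1/\ln(1/\epsilon)$ in both
directions. Its leading term changes sign each time $\epsilon$ drops by
a factor $e^{\pi/\omega}$. The same argument applies to (C), with two
angles for which $\sin\Lambda$ has opposite signs. For almost every
$\phi$ and every small enough $\omega$, there are intervals of
$\epsilon$ accumulating at zero on which a fraction $1-\eta$ of the
layer drifts to the right. There are others on which the same fraction
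drifts to the left.

For a weak second harmonic, (\ref{J}) becomes
\begin{equation}\label{small}
C=\frac{E_2\sin\phi}{2E_1}\,
\frac{\sgn(\sin\Lambda)}{\sqrt{1+|\sin\Lambda|}}
+O\Big(\frac{E_2^2}{E_1^2}\Big)
\end{equation}
at fixed $\Lambda$. The velocity is set by the ratio of the two
amplitudes. Perturbative harmonic mixing \cite{reviews} would instead
give a value proportional to $\epsilon^3E_1^2E_2$.

To conclude, for weak and slow driving the current and the flight
statistics are given by (\ref{J}) and (\ref{flights}) with no numerical
input. The current comes from an imbalance of flights, as proposed in
Ref.~\cite{df}. In the present regime the two kinds of flights have the
same rate and the same speed $2\pi/L$, and they differ in mean length.
The limiting distributions account for the whole of that mean, so the
long sticking events that dominate in the simulations of Ref.~\cite{df}
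do not contribute here at leading order. Those simulations were done at
$\omega=1$, which our asymptotic results do not cover. We have no rate
of convergence, and we do not know whether (C) holds for almost every
$\Lambda$.

The geometric approach \cite{sumrule} and the adiabatic one \cite{lnv}
are complementary to ours. The step from the domain $D$ to (\ref{J}) is
an instance of the sum rule. The additions here are the explicit
boundaries and statement (C), which takes the place of the ergodic
hypothesis. As $\Lambda\to0^+$, the coefficient $C$ tends to
$-(\max F+\min F)/(\max F-\min F)$, where $F$ is the zero-mean primitive
of $f$. This agrees with the formal thin-layer limit of Eq.~(10) of
Ref.~\cite{lnv}. The reversals come from the finite phase advance per
passage, which that approximation neglects.

\begin{thebibliography}{99}
\bibitem{n_layer}
The proofs apply unchanged to any larger invariant set that stays
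between the invariant tori constructed below. It therefore makes no
difference whether islands embedded in the layer are counted.
\bibitem{n_null}
Orbits of $T$ that hit $y=0$ are disregarded, except in the discussion
of connections. They have zero area. They also have zero measure for
each $\nu$ in (\ref{pos}), since they are countable and an interval
exchange without connections has no periodic points.
\end{thebibliography}

\end{document}
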